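\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{passage}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\FM}{FM}
\newcommand{\Db}{\mathbf{D}^{\mathrm b}}
\newcommand{\Sn}{\mathrm{S}_n}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Lca}{\mathcal L}
\newcommand{\Mca}{\mathcal M}
\newcommand{\Pca}{\mathcal P}
\newcommand{\Qca}{\mathcal Q}

\title[Generalized Kummer varieties of dual abelian surfaces]
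{Derived equivalence of the generalized Kummer varieties of dual abelian surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Magni's theorem that the generalized Kummer varieties
$\Kum^m(A)$ and $\Kum^m(A^\vee)$ are derived equivalent when the abelian surface $A$
has a polarization of exponent prime to $m+1$. The original hypothesis that $m$ is even
is not needed. The equivalence comes from one explicit twist of a Poincar\'e bundle,
which is equivariant by construction.
\end{abstract}

\maketitle

\section*{Introduction}

This note compares the derived categories of the generalized Kummer varieties of an
abelian surface $A$ and of its dual $A^\vee$.\footnote{The ground field $\Bbbk$ is
algebraically closed of characteristic zero throughout. We write $\Db(X)$ and $\Db_G(X)$
for the bounded derived categories of coherent and of $G$-equivariant coherent sheaves on
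$X$, and $\FM_\Qca$ for the Fourier--Mukai functor with kernel $\Qca$. Equivalences are
exact and $\Bbbk$-linear.}
The two surfaces are derived equivalent by Mukai \cite{Muk81}, and so are their Hilbert
schemes of points by Ploog \cite{Plo07}. Namikawa \cite{Nam02} asked whether this carries
over to the hyperk\"ahler varieties $\Kum^m(A)$ and $\Kum^m(A^\vee)$, which need not be
birational. For even $m$, Magni \cite[Thm.~1]{Mag22} gave the following answer. Here the
\emph{exponent} of an isogeny is the least positive integer that kills its kernel.

\begin{introtheorem}[Theorem~\ref{thm:main}]\label{thm:intro}
Let $m\geq1$, and let $A$ be an abelian surface with a polarization
$\lambda\colon A\to A^\vee$ of exponent prime to $m+1$. Then
\[
  \Db(\Kum^m(A))\simeq\Db(\Kum^m(A^\vee)).
\]
\end{introtheorem}

Our purpose is to give a short proof, which treats all $m$ at once.

Put $n=m+1$. The variety $\Kum^{n-1}(A)$ is the fiber over $0$ of the summation map
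$\Hilb^n(A)\to A$. As in \cite{Mag22}, we write
\[
  A\otimes\Gamma_n\coloneqq\{(x_1,\dots,x_n)\in A^n\mid x_1+\dots+x_n=0\}.
\]
The symmetric group $\Sn$ permutes the coordinates, and the derived McKay correspondence
identifies $\Db(\Kum^{n-1}(A))$ with $\Db_{\Sn}(A\otimes\Gamma_n)$. Mukai's equivalence
leads from there to $\Db_{\Sn}((A\otimes\Gamma_n)^\vee)$. The difficulty is that
$(A\otimes\Gamma_n)^\vee$ and $A^\vee\otimes\Gamma_n$ are not equivariantly isomorphic
when $n\geq3$.

Magni overcomes this with Orlov's description \cite{Orl02} of the equivalences between
abelian varieties. He lifts an invariant symplectic isomorphism to an invariant kernel by
computing group cohomology of $\Sn$, which suffices for $n=3$. For odd $n\geq5$ he splits
an equivariant semi-homogeneous bundle into simple summands, finds an invariant summand by
a further cohomology computation, and linearizes it using the projective representation
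theory of $\Sn$. A second source of equivalences between generalized Kummer varieties is
the work of Yang \cite{Yan25}, applied to the D-equivalence conjecture in \cite{DWZ26}.
Yang develops an equivariant form of Orlov's exact sequence, lifts
$A^\vee[n]$-equivariant equivalences of surfaces to $\Kum^{n-1}(A)\times A$, and then
splits off the second factor. That construction has no parity restriction either; the
contribution of this note is the proof, rather than the wider range of $m$.

We avoid the lifting problem by passing to a finite cover. Factor $\lambda$ through a
principally polarized surface $B$, and put $W=B\otimes\Gamma_n$. Then
$A^\vee\otimes\Gamma_n$ and $(A\otimes\Gamma_n)^\vee$ are quotients of $W$ and of $W^\vee$
by one and the same finite group $H$ of translations. In \S\ref{sec:twist} we write down
a line bundle on $W\times W^\vee$ in two ways. The first shows that it is equivariant for
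$H\rtimes\Sn$. The second shows that it differs from the Poincar\'e bundle only by line
bundles from the two factors. It therefore induces an equivalence which descends to the
quotients, and the theorem follows in \S\ref{sec:kummer}. Neither Orlov's theory,
semi-homogeneous bundles, nor group cohomology is used.

The reduction to an equivariant kernel, by the McKay correspondence and a lemma of Ploog,
is the one in \cite{Mag22}. The use of a B\'ezout relation, and of box powers of a line
bundle restricted to the sum-zero locus, also comes from there \cite[\S\S4,~7]{Mag22}.
Descending equivalences along finite quotients is a standard technique
\cite{Plo07,KS15}. For abelian varieties, the idea of working with line bundles on an
isogenous cover goes back to Mukai \cite{Muk78} and Polishchuk \cite{Pol96}. Yang also
enlarges $\Sn$ by a finite group attached to an isogeny, in that case
$(A\otimes\Gamma_n)\times A\to A^n$.

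\section{Preliminaries on abelian varieties and equivariant sheaves}
\label{sec:prelim}

In this section we state the known results on which the proof rests.

\begin{passage}\textbf{Line bundles on abelian varieties.}\label{par:av}
Our reference is \cite{Mum70}. Let $W$ be an abelian variety with addition map $\mu$, and
let $\Pca$ be the normalized Poincar\'e bundle on $W\times W^\vee$. A line bundle $\Mca$
on $W$ defines a homomorphism $\varphi_\Mca\colon W\to W^\vee$,
$w\mapsto t_w^*\Mca\otimes\Mca^{-1}$. It is additive in $\Mca$, and
$\varphi_{g^*\Mca}=g^\vee\varphi_\Mca\,g$ for every homomorphism $g$ with target $W$. The
seesaw principle gives
\begin{equation}\label{eq:seesaw}
  \mu^*\Mca\simeq(\Mca\boxtimes\Mca)\otimes(\id\times\varphi_\Mca)^*\Pca,
  \qquad
  ([r]\times[s])^*\Pca\simeq\Pca^{\otimes rs}\quad(r,s\in\mathbb Z).
\end{equation}
An isogeny and its dual have the same degree. Finally, every ample line bundle on an
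abelian variety $A$ has the form $\pi^*\Theta$, where $\pi\colon A\to B$ is an isogeny
and $\varphi_\Theta$ is an isomorphism \cite[\S23, Cor.\ to Thm.~2, and Thm.~4]{Mum70}.
\end{passage}

\begin{theorem}[Mukai {\cite[Thm.~2.2]{Muk81}}]\label{thm:mukai}
The functor $\FM_\Pca\colon\Db(W)\to\Db(W^\vee)$ is an equivalence.
\end{theorem}

\begin{proposition}[Ploog {\cite[Lem.~5(5)]{Plo07}}]\label{prop:ploog}
Let a finite group $G$ act on smooth projective varieties $X$ and $Y$. Let $\Qca$ be a
line bundle on $X\times Y$ which is linearized for the diagonal action. If
$\FM_\Qca\colon\Db(X)\to\Db(Y)$ is an equivalence, then it induces an equivalence
$\Db_G(X)\simeq\Db_G(Y)$.
\end{proposition}

The reason is formal: the functor, its adjoint, the unit and the counit all lift to
equivariant complexes, and forgetting the linearization detects isomorphisms.

\begin{theorem}[Bridgeland--King--Reid, Haiman]\label{thm:mckay}
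For every abelian surface $A$ and every $n\geq2$ there is an equivalence
$\Db(\Kum^{n-1}(A))\simeq\Db_{\Sn}(A\otimes\Gamma_n)$.
\end{theorem}

\begin{proof}[Reference]
See \cite{BKR01,Hai01}, and \cite[Lem.~6.2]{Mea15} for this form of the
statement.\footnote{These references and \cite{Plo07} work over $\mathbb C$. In each case
the assertion is that a specific kernel, whose formation commutes with field extension,
induces an equivalence. This property is unaffected by extensions of algebraically closed
fields, so the Lefschetz principle gives the results over $\Bbbk$.}
\end{proof}

\begin{passage}\textbf{Actions fixing the origin.}\label{par:linearize}
Let a finite group $S$ act on an abelian variety $W$ by group automorphisms. Then every
$S$-invariant line bundle $\Mca$ on $W$ has an $S$-linearization. Indeed, scale the
isomorphisms $\Mca\to\sigma^*\Mca$, for $\sigma\in S$, to be the identity on the fiber
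at $0$. The cocycle condition then holds at $0$, hence everywhere, because the
automorphisms of $\Mca$ are scalars.

We let $\sigma\in S$ act on $W^\vee$ as $(\sigma^{-1})^\vee$. If $\Mca$ is invariant, then
$\varphi_\Mca=\sigma^\vee\varphi_\Mca\,\sigma$, that is, $\varphi_\Mca$ is equivariant.
Since $(\sigma\times\id)^*\Pca\simeq(\id\times\sigma^\vee)^*\Pca$, the Poincar\'e bundle
is invariant for the diagonal action, and so it has an $S$-linearization.
Theorem~\ref{thm:mukai} and Proposition~\ref{prop:ploog} now give
\begin{equation}\label{eq:mukai}
  \Db_S(W)\simeq\Db_S(W^\vee).
\end{equation}
\end{passage}

\begin{passage}\textbf{Descent.}
Let moreover $H\subset W$ be a finite $S$-stable subgroup, so that $H\rtimes S$ acts on
$W$ with $H$ acting by translations. Pullback identifies coherent sheaves on $W/H$ with
$H$-equivariant coherent sheaves on $W$ \cite[\S7, Prop.~2]{Mum70}. Under this
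identification, an $S$-linearization on $W/H$ is an extension of the $H$-linearization to
$H\rtimes S$. Hence
\begin{equation}\label{eq:descent}
  \Db_S(W/H)\simeq\Db_{H\rtimes S}(W).
\end{equation}
\end{passage}

\section{An equivariant twist of the Poincar\'e bundle}
\label{sec:twist}

In this section we modify Mukai's equivalence so that it commutes with a given finite
group of translations.

\begin{situation}\label{sit}
Let a finite group $S$ act on an abelian variety $W$ by group automorphisms. Let $\Mca$ be
an $S$-invariant line bundle on $W$, put $\varphi\coloneqq\varphi_\Mca$, and let
$H\subset W$ be an $S$-stable subgroup. Assume that
\[
  \ker\varphi\subset W[n]\qquad\text{and}\qquad H\subset W[e]
\]
for coprime positive integers $n$ and $e$. In particular, $\varphi$ is an isogeny which
is injective on $H$.
\end{situation}

\begin{proposition}\label{prop:key}
In Situation~\ref{sit} there is an equivalence
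\[
  \Db_S(W/H)\simeq\Db_S(W^\vee/\varphi(H)).
\]
\end{proposition}

\begin{proof}
Choose integers $a,b$ with
\[
  an+be^2=1.
\]
Since $an$ kills $\ker\varphi$, there is a homomorphism $\psi\colon W^\vee\to W$ with
$\psi\varphi=[an]$. As $\varphi$ is surjective and $S$-equivariant, we also have
$\varphi\psi=[an]$, and $\psi$ is $S$-equivariant. Define
\[
  f\colon W\times W^\vee\to W\times(W\times W^\vee),\qquad
  f(w,\xi)=\bigl(w+\psi(\xi),\,(ew,\,be\xi)\bigr),
\]
and consider the line bundle
\[
  \Qca\coloneqq f^*(\Mca\boxtimes\Pca).
\]

\emph{The bundle $\Qca$ is equivariant.}
Let $G=H\rtimes S$ act on $W$ and on $W^\vee$ by
\[
  (h,\sigma).w=\sigma w+h,\qquad (h,\sigma).\xi=\sigma\xi-\varphi(h).
\]
For $h\in H$ we have $eh=0$, and therefore $\psi\varphi(h)=anh=h$. It follows that
\[
  f(w+h,\,\xi-\varphi(h))=f(w,\xi).
\]
The map $f$ also commutes with $S$. So it is $G$-equivariant, where $G$ acts on the target
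through $G\to S$. The bundle $\Mca\boxtimes\Pca$ has an $S$-linearization by
\P\ref{par:linearize}, and this pulls back to a $G$-linearization of $\Qca$.

\emph{The bundle $\Qca$ induces an equivalence.}
By \eqref{eq:seesaw},
\begin{align*}
  \Qca
  &\simeq(\id\times\psi)^*\mu^*\Mca\otimes([e]\times[be])^*\Pca\\
  &\simeq(\Mca\boxtimes\psi^*\Mca)\otimes(\id\times\varphi\psi)^*\Pca
     \otimes\Pca^{\otimes be^2}\\
  &\simeq(\Mca\boxtimes\psi^*\Mca)\otimes\Pca^{\otimes(an+be^2)}
   =(\Mca\boxtimes\psi^*\Mca)\otimes\Pca.
\end{align*}
Thus $\FM_\Qca\simeq(\psi^*\Mca\otimes-)\circ\FM_\Pca\circ(\Mca\otimes-)$, which is an
equivalence by Theorem~\ref{thm:mukai}.

Proposition~\ref{prop:ploog} now yields $\Db_G(W)\simeq\Db_G(W^\vee)$. By
\eqref{eq:descent}, the left side is $\Db_S(W/H)$. The right side is
$\Db_S(W^\vee/\varphi(H))$ for the same reason, since $-\varphi$ maps $H$ isomorphically
and $S$-equivariantly onto $\varphi(H)$.
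\end{proof}

\section{Derived equivalences via a principal polarization}
\label{sec:kummer}

In this section we realize $A^\vee\otimes\Gamma_n$ and $(A\otimes\Gamma_n)^\vee$ as the
two quotients in Proposition~\ref{prop:key}. This works in every dimension. Note that
$A\otimes\Gamma_n\simeq A^{n-1}$ by dropping the last coordinate. Hence an isogeny
$g\colon A\to B$, applied to each coordinate, gives an $\Sn$-equivariant isogeny
$g_n\colon A\otimes\Gamma_n\to B\otimes\Gamma_n$ of degree $(\deg g)^{n-1}$.

\begin{theorem}\label{thm:equivariant}
Let $n\geq2$, and let $A$ be an abelian variety with a polarization $\lambda$ whose
exponent $e$ is prime to $n$. Then
$\Db_{\Sn}(A\otimes\Gamma_n)\simeq\Db_{\Sn}(A^\vee\otimes\Gamma_n)$.
\end{theorem}

\begin{proof}
By \P\ref{par:av} we can write $\lambda=\pi^\vee\theta\pi$, where $\pi\colon A\to B$ is an
isogeny and $\theta=\varphi_\Theta\colon B\to B^\vee$ is an isomorphism. The isogeny
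$\rho\coloneqq\pi^\vee\theta\colon B\to A^\vee$ has the same degree as $\pi$, and its
kernel $\pi(\ker\lambda)$ is killed by $e$. Put
\[
  W\coloneqq B\otimes\Gamma_n,\qquad
  \Mca\coloneqq\bigotimes_{i=1}^n\pr_i^*\Theta,\qquad
  H\coloneqq\ker(\rho_n\colon W\to A^\vee\otimes\Gamma_n),
\]
where the $\pr_i$ are the coordinate projections. Then $\Mca$ is $\Sn$-invariant, the
subgroup $H\subset W[e]$ is $\Sn$-stable, and $W/H\simeq A^\vee\otimes\Gamma_n$
equivariantly. The homomorphism $\varphi=\varphi_\Mca$ is given by
\begin{equation}\label{eq:phi}
  \varphi(w_1,\dots,w_n)=\sum_{i=1}^n\pr_i^\vee\,\theta(w_i).
\end{equation}

We first check that $\ker\varphi\subset W[n]$. For $i\neq j$, let
$\iota_{ij}\colon B\to W$ send $z$ to the tuple with $z$ in place $i$, with $-z$ in place
$j$, and with zeros elsewhere. By \eqref{eq:phi} we have
$\iota_{ij}^\vee\varphi(w)=\theta(w_i-w_j)$. So if $\varphi(w)=0$, then all coordinates
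of $w$ are equal. They sum to zero, whence $nw=0$. We are thus in Situation~\ref{sit}
with $S=\Sn$.

Next we show that $\varphi(H)$ is the kernel of the equivariant isogeny
$(\pi_n)^\vee\colon W^\vee\to(A\otimes\Gamma_n)^\vee$. From \eqref{eq:phi} and
$\pr_i\circ\pi_n=\pi\circ\pr_i$ we get
\[
  (\pi_n)^\vee\varphi(w)=\sum_{i=1}^n\pr_i^\vee\,\rho(w_i),
\]
which vanishes for $w\in H$. The inclusion $\varphi(H)\subset\ker(\pi_n)^\vee$ is an
equality, because $\varphi$ is injective on $H$ and
$\#H=(\deg\rho)^{n-1}=(\deg\pi)^{n-1}=\deg(\pi_n)^\vee$. Hence
$W^\vee/\varphi(H)\simeq(A\otimes\Gamma_n)^\vee$ equivariantly.

Proposition~\ref{prop:key}, followed by \eqref{eq:mukai}, now gives
\[
  \Db_{\Sn}(A^\vee\otimes\Gamma_n)
  \simeq\Db_{\Sn}((A\otimes\Gamma_n)^\vee)
  \simeq\Db_{\Sn}(A\otimes\Gamma_n).\qedhere
\]
\end{proof}

\begin{theorem}[Main Theorem~\ref{thm:intro}]\label{thm:main}
Let $m\geq1$, and let $A$ be an abelian surface with a polarization of exponent prime to
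$m+1$. Then $\Db(\Kum^m(A))\simeq\Db(\Kum^m(A^\vee))$.
\end{theorem}

\begin{proof}
Take $n=m+1$ in Theorem~\ref{thm:equivariant}, and apply Theorem~\ref{thm:mckay} to $A$
and to $A^\vee$.
\end{proof}

\begin{remark}
The statements in \cite[\S\S6--7]{Mag22} allow $\lambda$ to be any symmetric isogeny of
exponent prime to $n$. This case follows from the one above. Write $\lambda=\varphi_\Lca$
for a line bundle $\Lca$ \cite[\S20, Thm.~2, and \S23, Thm.~3]{Mum70}, and let $\Lca_0$ be
ample. For $r\gg0$ the bundle $\Lca\otimes\Lca_0^{\otimes rn}$ is ample. Its polarization
agrees with $\lambda$ on $A[n]$, so it is injective on $A[n]$, and its exponent is again
prime to $n$.
\end{remark}

\end{document}
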